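\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\be}{b}
\DeclareMathOperator{\rank}{rank}

\title{Merging Mayer-Vietoris barcodes in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cost of assembling persistent homology from a cover is governed by the Betti numbers of the overlaps. If these stay below $\beta$ throughout the filtration, then local results of total size $n$ can be merged along a balanced hierarchy with $O(n\beta^{\omega-1}\log^2 n)$ operations, where $\omega$ is an exponent for matrix multiplication. The overlaps may have arbitrarily many cells and bars. The algorithm is deterministic and exact, and it works over every field. We also show that short local bars can be left out of the merge at a controlled error. The messages passed between the pieces have optimal size, and a faster merging step would speed up rank computations for dense matrices.
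\end{abstract}

\maketitle

\section{Introduction}

The Mayer-Vietoris sequence is useful because it sees the overlap of a decomposition $X=U\cup V$ only through its homology. Once the pieces are understood, the Betti numbers of $X$ follow from a matrix with $\dim\Ho_*(U\cap V)$ columns, however many cells the overlap has. For persistent homology the situation is less clear. A single class in the overlap can change the pairing of arbitrarily many births and deaths. Moreover, an overlap with very little homology at each moment can have a very long barcode.

Computing persistence from a cover was proposed in~\cite{LSV}. It was carried out with the blowup complex in~\cite{LM}, and for one-dimensional nerves in~\cite{YG}. Torras Casas~\cite{TC} solved the extension problem for the persistent Mayer-Vietoris spectral sequence. For suitable covers and enough processors, his algorithm costs about $O(m^3)+O(H^4)$, where $m$ is the size of the largest piece and $H$ is the overall number of bars. Torras and Pennig~\cite{TP} extended the spectral sequence to diagrams of complexes and studied its stability, with distributed computation as the intended use. For comparison, the barcode of any complex with $n$ cells can be found with $O(n^\omega)$ operations~\cite{MMS,MS}. We will pursue the following questions:
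\begin{itemize}
\item Suppose that the overlaps have small Betti numbers at every stage of the filtration. Can the local results be merged in near-linear time?
\item Can short local bars be left out of the merge? If so, what is the error?
\item How much work and how much communication does merging require?
\end{itemize}

For the first question, we join the covering sets along a binary tree. Its \emph{homological width} $\beta$ is the largest total Betti number, at any time, of an overlap that occurs in this process (Definition~\ref{def:width}). Consider a cover $\cU$ of a filtered simplicial or cubical complex of bounded dimension, whose members have $n$ cells in total. For a balanced tree, our main result, Theorem~\ref{thm:main}, computes the exact barcode with
\[
O\Big(n\,\beta^{\omega-1}\log^2 n+\sum_{U\in\cU}|U|^\omega\Big)
\]
operations. The sum pays for independent local computations, and a set whose own total Betti number stays at most $\beta$ can be omitted from it. To our knowledge, no near-linear bound for merging was known under a hypothesis on Betti numbers alone, even for two sets. As an application, a three-dimensional image with $n$ voxels whose contours have length $O(n^{1/3})$ in every slice is processed in time $O(n^{1.46})$ (Corollary~\ref{cor:images}).

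The proof does not pass through the pages of the spectral sequence. Each region is summarized by its barcode relative to its interface with the rest of the complex, together with one homology class of the interface at each endpoint of each bar. The central step, Theorem~\ref{thm:fibre}, removes an interface one time interval at a time. Only the $O(\beta)$ bars with an endpoint in the current interval take part. Bars that pass over the interval are not touched, and this is why the Betti numbers of $X$ itself play no role.

The second question is answered by Theorem~\ref{thm:diagram}, for diagrams in the sense of~\cite{TP} over a simplicial complex of bounded degree. Count only the local bars of length greater than $\veps$. Let $N$ be their number, and suppose that at most $\beta$ of them are alive across any cut at any time. Up to logarithmic factors, the local computations and $N\beta^{\omega-1}$ further operations give the barcode in degree $q$ to within $(q+1)\veps$. For $\veps=0$ the result is exact. When only one bar of each piece is long, we are in the setting of the approximate nerve theorems of~\cite{GS,CS}.

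As for the third question, a summary with $n$ bars consists of $O(n\beta)$ field elements. Proposition~\ref{prop:lower} shows that this many are necessary. It also shows that a single merge contains $\Omega(n/\beta)$ independent rank computations for dense matrices of order $\Omega(\beta)$.

Earlier work on separators measures them by their number of cells. Kerber, Sheehy and Skraba~\cite{KSS} combine nested dissection with the algorithm of~\cite{CK}, which makes several rank computations for each long bar. Ranks of matrices of small treewidth are computed in~\cite{FLP,Sol}, using a pivot order that need not respect a filtration. Example~\ref{ex:expander} has homological width one and linear treewidth.

Several of our tools are borrowed. Labelling cells by homology classes is the annotation method of~\cite{BCC,DFW}. Local reduction and the removal of finished pairs appear in~\cite{BKR,KS}. Section~\ref{sec:short} uses the homological perturbation lemma, together with the idea of allowing a delay of $\veps$ for each dimension, as in~\cite{CS} and~\cite[Sec.~4]{TP}.

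\section{Background}

\subsection{Free complexes and barcodes}
Fix a field $\bF$. A persistence module $M$ is a functor from $(\mathbb{R},\le)$ to finite-dimensional vector spaces. For $m\in M_s$ and $t\ge s$ we write $m|_t$ for the image of $m$ in $M_t$. By a \emph{complex} we mean a bounded $\mathbb{Z}$-graded chain complex of persistence modules. Its homology is the graded persistence module $\PH(C)$, and we put
\[
\be(C)=\max_t\sum_q\dim\Ho_q(C_t).
\]
Graded persistence modules are regarded as complexes with zero differential.

A complex $C$ is \emph{free} if it comes with finitely many homogeneous generators $x$, each with a \emph{time} $|x|$, such that the generators with $|x|\le t$ form a basis of $C_t$ and the structure maps are the inclusions. A morphism of graded modules $f:C\to M$ is then a choice of an element $f(x)\in M_{|x|}$ of the right degree for each generator. A \emph{filtered complex} is a free complex whose generators, called cells, have distinct times. Its subcomplexes are understood to be spanned by cells. The main example is the cellular chain complex of a CW-complex that is built one cell at a time.

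A basis of a free complex is \emph{normal} if it consists of unpaired cycles and of pairs $(x_0,x_1)$ with $\partial x_1=x_0$. The elements $x_1$ are the \emph{death generators}, and all others are \emph{birth generators}. A pair gives the bar $[\,|x_0|,|x_1|)$, which may be empty, and an unpaired cycle $x$ gives $[\,|x|,\infty)$. The \emph{canonical map} $C\to\PH(C)$ sends each birth generator to the generator of its bar and each death generator to zero. It is a surjective quasi-isomorphism. We call $C$ \emph{reduced} if its generators form a normal basis without empty bars. A reduced complex is thus the same as a graded barcode.

\subsection{Fibres}
The \emph{fibre} of a chain map $f:Y\to B$ is the complex with
\[
\fib(f)_q=Y_q\oplus B_{q+1},\qquad \partial(y,b)=(\partial y,\ fy-\partial b),
\]
where the subscripts denote degrees. It comes with a projection to $Y$. We use two standard consequences of the long exact sequence. First, compatible quasi-isomorphisms of sources and targets induce a quasi-isomorphism of fibres. Second, if $f$ is surjective, then the inclusion $\ker f\to\fib(f)$ is a quasi-isomorphism.

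\subsection{Cost of computations}
We count operations in $\bF$, comparisons of times, and operations on indices. Fix $2<\omega\le3$ such that two $s\times s$ matrices can be multiplied with $O(s^\omega)$ operations. One may take $\omega=2.372$ over every field~\cite{ADV}. Logarithms are understood to be at least $1$.

\begin{prop}\label{prop:normal}
A normal basis of a free complex with $s$ generators can be computed with $O(s^\omega)$ operations, together with the change of basis in both directions. The new generators have the same times as the old ones.
\end{prop}

Indeed, order the generators by time and then by degree, and let $D$ be the boundary matrix. By~\cite{MS} (see also~\cite{DPS}) one can find in this time an invertible upper triangular $V$, preserving degrees, such that the nonzero columns of $DV$ end in distinct rows. As usual, each nonzero column $DV_j$ gives a pair $(DV_j,V_j)$. The unpaired cycles are the remaining $V_j$ for which no column ends in row $j$.

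To treat sparse and dense input together, we assume that the generators of a free complex are divided into \emph{groups}, and that the boundaries of each group are stored as one dense matrix. The size $s$ of a group is the number of its generators plus the number of generators occurring in their boundaries. Given an integer $\beta\ge1$, the \emph{weight} of the complex is
\[
\wt(C)=\sum_{\text{groups}}\big(s^\omega+s\beta^{\omega-1}\big).
\]
Notice that $\beta s^{\omega-1}\le s^\omega+s\beta^{\omega-1}$. For a simplicial or cubical complex of bounded dimension with $n$ cells we take the groups to be single cells, so that $\wt(C)=O(n\beta^{\omega-1})$.

\section{Annotated Barcodes}

\begin{defn}
A \emph{$\beta$-thin module} is a graded persistence module $M$, given as a finite direct sum of bars $[s,t)$, such that $\dim M_t\le\beta$ for all $t$. An \emph{annotation} of a complex $Y$ is a chain map $f:Y\to M$. Two complexes annotated in $M$ are \emph{equivalent} if they are connected by a zigzag of quasi-isomorphisms that commute with the annotations. A \emph{summary} of $(Y,f)$ is an equivalent annotated complex which is reduced.
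\end{defn}

An element of $M_t$ is stored as a list of at most $\beta$ bars with coefficients. Adding two elements costs $O(\beta)$. So does passing from $m$ to $m|_t$, since this only erases the bars that have ended. Hence a summary is the barcode of $Y$ with a vector of length at most $\beta$ at each finite endpoint.

\begin{rem}
The vectors at the births describe the induced map $\PH(Y)\to M$. The vectors at the deaths describe a class in $\mathrm{Ext}^1$, which the induced map does not see. Keeping both is what allows us to avoid the extension problem.
\end{rem}

We will often change the basis on a few generators whose times lie far apart. The next lemma updates their annotations.

\begin{lem}\label{lem:transport}
Let $M$ be $\beta$-thin. Suppose that we are given at most $k$ elements $m_i\in M_{s_i}$, at most $k$ times $t_j$, and scalars $V_{ij}$ that vanish unless $s_i\le t_j$. Then all the elements $\sum_iV_{ij}\,m_i|_{t_j}$ can be computed with $O(k^\omega+\beta k^{\omega-1})$ operations.
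\end{lem}

\begin{proof}
Sort the $s_i$ and $t_j$ together, with the $s_i$ first in case of ties. Split the list into halves, and let $T$ be the last time in the first half. If $s_i$ is in the first half and $t_j$ in the second, then $m_i|_{t_j}=(m_i|_T)|_{t_j}$. All these contributions are found by moving the $m_i$ to $M_T$, multiplying a $\beta\times k$ matrix by a $k\times k$ matrix, and moving the results to the times $t_j$. This costs $O(k^\omega+\beta k^{\omega-1})$. The other contributions lie within one half and are found recursively. Since $\omega>2$, the costs of successive levels decrease geometrically.
\end{proof}

Now we treat complexes that have small Betti numbers throughout. The result will be applied to the overlaps.

\begin{prop}\label{prop:thin}
Let $C$ be a free complex with $n$ generators, at most $\beta$ of which have the same time, and suppose that $\be(C)\le\beta$. Let $\gamma:C\to M'$ be an annotation in a $\beta$-thin module. With $O(\wt(C)\log n)$ operations one can compute a summary of $(C,\gamma)$ and a quasi-isomorphism $\alpha:C\to\PH(C)$.
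\end{prop}

\begin{proof}
For $n\le2\beta$ this follows from Proposition~\ref{prop:normal} and Lemma~\ref{lem:transport}. Otherwise, cut the generators, in order of time and without separating equal times, into $r=O(n/\beta)$ batches of size at most $2\beta$. Let $T_k$ be the last time in batch $k$, and let $C_{\le k}$ be the span of the first $k$ batches. Write $\partial x=\partial_{\le k}x+\partial_{>k}x$ for the parts of a boundary in these batches and in the later ones.

\emph{Elimination.} We change the basis so that after step $k$ there is a direct sum of complexes
\[
C=D_1\oplus\dots\oplus D_k\oplus C^k .
\]
Here $D_j$ is spanned by pairs with times at most $T_j$. The complex $C^k$ is spanned by a set $H_k$ of cycles with times at most $T_k$, and by one generator $x^k$ of time $|x|$ for each $x$ in a later batch. Extending $x\mapsto x^k$ linearly, we maintain
\begin{equation}\label{eq:invariant}
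\partial x^k=\pi_k(\partial_{\le k}x)+(\partial_{>k}x)^k,\qquad
\gamma(x^k)=\gamma(x)-\eta_k(\partial_{\le k}x)\big|_{|x|},
\end{equation}
for linear maps $\pi_k:C_{\le k}\to\langle H_k\rangle$ and $\eta_k:C_{\le k}\to M'_{T_k}$. The set $H_k$ gives a basis of $\Ho_*(C_{T_k})$, so it has at most $\beta$ elements. We start with $x^0=x$ and $H_0=\emptyset$.

In step $k$, let $E$ be the subcomplex spanned by $H_{k-1}$ and the $x^{k-1}$ with $x$ in batch $k$. It has at most $3\beta$ generators. A normal basis splits it as $D_k\oplus\langle H_k\rangle$, where $H_k$ is the set of unpaired cycles. Let $\rho$ be the projection onto $\langle H_k\rangle$. Let $h$ send $x_0$ to $x_1$ for each pair and vanish on the other generators, so that $1-\rho=\partial h+h\partial$.

Define $\theta:C_{\le k}\to E$ to be $\pi_{k-1}$ on $C_{\le k-1}$ and $x\mapsto x^{k-1}$ on batch $k$. For $x$ in a later batch put $e(x)=\theta(\partial_{\le k}x)$. Then $\partial x^{k-1}=e(x)+(\partial_{>k}x)^{k-1}$, and $\partial^2=0$ gives $\partial e(x)=-e(\partial_{>k}x)$. Set $x^k=x^{k-1}-he(x)$. This change of basis respects times because $|x|>T_k$, and
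\[
\partial x^k=\rho e(x)+h\partial e(x)+(\partial_{>k}x)^{k-1}=\rho e(x)+(\partial_{>k}x)^k .
\]
Thus $D_k$ splits off and~\eqref{eq:invariant} holds with
\[
\pi_k=\rho\theta,\qquad \eta_k=\eta_{k-1}|_{T_k}+(\gamma h\theta)|_{T_k},
\]
where $\eta_{k-1}$ is extended by zero to batch $k$. After step $r$ we have a normal basis of $C$. Discarding its empty bars leaves a summary.

\emph{Cost.} We do not update all later generators at every step. Put $\zeta_k=(\pi_k,\eta_k)$, which takes values in a space of dimension at most $2\beta$. The formulas above give a matrix $\Lambda_k$ such that $\zeta_k=\Lambda_k\zeta_{k-1}$ on $C_{\le k-1}$. Suppose that step $k-1$ is complete and that $\zeta_{k-1}(\partial_{\le k-1}x)$ is known for $x$ in batch $k$. Then~\eqref{eq:invariant} gives the differential and the annotation of $E$. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:transport}, $O(\beta^\omega)$ operations yield the annotated normal basis of $E$, the matrix $\Lambda_k$, and the values of $\zeta_k$ on batch $k$.

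We supply these vectors by a recursion on ranges $[i,j]$ of batches. A call receives $\zeta_{i-1}(\partial_{\le i-1}x)$ for all $x$ in its range. It performs steps $i,\dots,j$, and returns $\Lambda_j\cdots\Lambda_i$ and the values of $\zeta_j$ on the range. For $i<j$, let $l$ be the midpoint and first make the call for $[i,l]$. For $x$ in $[l+1,j]$ compute
\[
\zeta_l(\partial_{\le l}x)=\Lambda_l\cdots\Lambda_i\,\zeta_{i-1}(\partial_{\le i-1}x)+\zeta_l(\partial_{\le l}x-\partial_{\le i-1}x).
\]
Then make the call for $[l+1,j]$, and multiply the output of the first call by $\Lambda_j\cdots\Lambda_{l+1}$. The products with the matrices $\Lambda$ cost $O((j-i+1)\beta^\omega)$. The last term in the display is computed group by group. On one level of the recursion, a group of size $s$ contributes submatrices whose sizes $s'$ add up to at most $s$, and each costs $O(s'^{\,\omega}+\beta s'^{\,\omega-1})$. So each of the $O(\log n)$ levels costs $O(\wt(C))$.

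\emph{The map $\alpha$.} Let $\alpha$ be the canonical map of the final normal basis. It is known on $H_r$ and on every $D_k$. If it is known on $H_k$, then Lemma~\ref{lem:transport} and the change of basis in step $k$ give its values on $H_{k-1}$ and on the $x^{k-1}$ of batch $k$, at cost $O(\beta^\omega)$. Finally $\alpha(x)=\alpha(x^{k-1})$, because $x-x^{k-1}$ is a combination of death generators.
\end{proof}

\section{Fibres of Annotated Barcodes}

The following theorem is the core of the paper. It makes no assumption on the number of bars of $R$ that are alive at the same time.

\begin{thm}\label{thm:fibre}
Let $R$ be a reduced complex with annotations $a:R\to M$ and $a':R\to M'$ in $\beta$-thin modules. Suppose that $R$, $M$ and $M'$ have $N$ bars in total, and that at most $\beta$ finite endpoints of bars of $R$ and $M$ coincide. Annotate $\fib(a)$ by the composition $\fib(a)\to R\to M'$. Then a summary of $\fib(a)$ can be computed with $O(N\beta^{\omega-1}+N\log N)$ operations.
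\end{thm}

\begin{proof}
We may assume that $\beta\le2N$. Sort the finite endpoints of $R$ and $M$, and let $T_0$ be the smallest. Choose $T_0<\dots<T_r=\infty$, with $r=O(N/\beta)$, such that each interval $I_k=[T_k,T_{k+1})$ contains at most $2\beta$ of them. Let $M^k\subseteq M$ be the submodule that vanishes before $T_k$ and agrees with $M$ from $T_k$ on. Then $M^0=M$ and $M^r=0$.

Suppose that we have a reduced complex with annotations in $M^k$ and $M'$, again denoted by $(R,a,a')$. We will replace it by a reduced complex with annotations in $M^{k+1}$ and $M'$, keeping the annotated fibre up to equivalence. After $r$ steps the fibre is the reduced complex itself, and we are done.

\emph{Resolving one interval.} Let $Q=M^k/M^{k+1}$, with quotient map $\pi$. The bars of $Q$ are the nonempty intersections of the bars of $M$ with $I_k$, so there are at most $3\beta$ of them. Let $P$ be the reduced complex with these bars. Define a morphism of graded modules $e:P\to M^k$ by sending each birth generator to the generator of the bar of $M$ it came from, and each death generator to zero. The map $e$ need not be a chain map, but $\pi e:P\to Q$ is the canonical map.

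For a generator $x$ of $R$, let $\bar a(x)$ be the combination of birth generators of $P$ that has the same coefficients as $\pi a(x)\in Q_{|x|}$. It vanishes unless $|x|\in I_k$. For a pair $(x_0,x_1)$ we have $a(\partial x_1)=0$, so every bar occurring in $\bar a(x_0)$ ends no later than $|x_1|$. Let $\hat a(x_0)$ be the same combination of the death generators of these bars. We obtain a chain map $c:R\to P$ by putting
\[
c(x)=\bar a(x)\ \text{ for birth generators},\qquad c(x_1)=\bar a(x_1)+\hat a(x_0)\ \text{ for pairs}.
\]
It satisfies $\pi ec=\pi a$.

Let $Y=\fib(c)$, which is free. Annotate it in $M'$ through its projection to $R$, and define
\[
a^+(x,p)=ax-ecx+e\partial p .
\]
Since $\pi ec=\pi a$ and $\pi e\partial=0$, this map takes values in $M^{k+1}$. It is a chain map, because
\[
a^+(\partial x,\ cx-\partial p)=a\partial x-ec\partial x+e\partial cx=0 .
\]
Now consider
\[
\Theta:\fib\big(a^+:Y\to M^{k+1}\big)\longrightarrow\fib\big(a:R\to M^k\big),\qquad \Theta(x,p,m)=(x,\ m+ep).
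\]
We have
\[
\Theta\partial(x,p,m)=\big(\partial x,\ a^+(x,p)+e(cx-\partial p)\big)=(\partial x,ax)=\partial\Theta(x,p,m),
\]
so $\Theta$ is a chain map. It is surjective, since $\pi e$ is. Its kernel consists of the elements $(0,p,-ep)$ with $\pi ep=0$. This is a shift of $\ker(\pi e)$, which is acyclic. Therefore $\Theta$ is a quasi-isomorphism, and it commutes with the annotations in $M'$.

\emph{Returning to a reduced complex.} Write $R=R_{\rm in}\oplus R_{\rm out}$, where $R_{\rm in}$ consists of the bars with an endpoint in $I_k$. The map $c$ vanishes on $R_{\rm out}$. Hence
\[
Y=R_{\rm out}\oplus\fib(c|_{R_{\rm in}}),
\]
and both annotations are unchanged on $R_{\rm out}$. Compute a normal basis of the second summand by Proposition~\ref{prop:normal}, update its two annotations by Lemma~\ref{lem:transport}, and discard the empty bars. The result is a reduced subcomplex of $Y$ whose inclusion is a quasi-isomorphism. It therefore has an equivalent annotated fibre.

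\emph{Cost.} A change of basis does not alter the times of the generators. The only generators added in step $k$ are those of $P$. Their times lie in $[T_k,T_{k+1}]$, and at most $\beta$ of them equal $T_{k+1}$. By induction, at most $3\beta$ generators have their time in $I_k$ when step $k$ begins. Thus $\fib(c|_{R_{\rm in}})$ has at most $12\beta$ generators. We keep a list of the generators in each interval, with pointers between partners, so $R_{\rm in}$ is found without inspecting $R_{\rm out}$. The bars of $M$ meeting $I_k$ are found from those meeting $I_{k-1}$ and the sorted endpoints. Each of the $O(N/\beta)$ steps therefore costs $O(\beta^\omega)$.
\end{proof}

\begin{rem}
A bar of $R_{\rm in}$ may have its other endpoint far in the past or in the future. That endpoint can receive a new partner and a new annotation, possibly many times. So the algorithm revises its earlier pairings, and Lemma~\ref{lem:transport} makes the cost of a revision independent of the distance in time.
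\end{rem}

\section{Merging along a Cover}

Let $X$ be a filtered complex, and let $\cU$ be a cover by nonempty subcomplexes, each of which is a union of groups.

\begin{defn}\label{def:width}
A \emph{hierarchy} for $\cU$ is a rooted binary tree whose leaves are the members of $\cU$. For a node $u$, let $X_u$ be the union of the members below $u$. The \emph{interface} $A_u$ is the intersection of $X_u$ with the union of the other members. If $u$ has children $v$ and $w$, put $B_u=X_v\cap X_w$. The \emph{homological width} of the hierarchy is the least $\beta\ge1$ such that $\be(A_u)\le\beta$ and $\be(B_u)\le\beta$ for all $u$.
\end{defn}

We regard the hierarchy and a bound on its width as part of the input.

\begin{exmp}
Suppose that $\cU=\{U_1,\dots,U_k\}$ and that only consecutive sets meet. Repeatedly bisecting the range of indices gives a hierarchy with $O(\log k)$ levels and width at most $\max\{1,\,2\max_i\be(U_i\cap U_{i+1})\}$.
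\end{exmp}

For each node choose a quasi-isomorphism $\alpha_u:A_u\to M_u=\PH(A_u)$. If $y$ is a combination of cells in $X_u\setminus A_u$, write $\partial y=\partial'y+\phi_uy$, where $\phi_uy$ is the part in $A_u$. Let $Y_u$ be the free complex on these cells, with degrees lowered by one and differential $-\partial'$. Then $\phi_u:Y_u\to A_u$ is a chain map, and we annotate $Y_u$ by $\alpha_u\phi_u$. At the root the interface is empty, so a summary of $Y_u$ is the barcode of $X$ with a shift of degrees.

Let $u$ have children $v$ and $w$, and put $S_u=A_v\cup A_w$. The definitions give $A_u\subseteq S_u$ and $A_v\cap A_w=B_u$. They also show that the cells of $X_u$ are partitioned into $S_u$, $X_v\setminus A_v$ and $X_w\setminus A_w$. Using the sum of the inclusions, define
\[
Z_u=\fib\big(A_v\oplus A_w\oplus A_u\to S_u\big),
\]
and annotate it in $M_v\oplus M_w\oplus M_u$ by $(\alpha_v,\alpha_w,\alpha_u)$. The projection $Z_u\to A_u$ has kernel $\fib(A_v\oplus A_w\to S_u)$, which is quasi-isomorphic to $B_u$. Hence $\be(Z_u)\le2\beta$.

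Suppose that $(Y,f)$, $(Y',f')$ and $(Z,(g_v,g_w,g_u))$ are annotated in $M_v$, in $M_w$ and in $M_v\oplus M_w\oplus M_u$ respectively. We let $G(Y,Y',Z)$ be the fibre of
\[
Y\oplus Y'\oplus Z\to M_v\oplus M_w,\qquad (y,y',z)\mapsto(fy-g_vz,\ f'y'-g_wz),
\]
annotated by $g_u$. This construction respects equivalence in each argument. The next lemma is the form of the Mayer-Vietoris principle that we need.

\begin{lem}\label{lem:glue}
The annotated complexes $G(Y_v,Y_w,Z_u)$ and $Y_u$ are equivalent.
\end{lem}

\begin{proof}
Write the elements of $Z_u$ as $z=(z_v,z_w,z_u,s)$, and consider the chain map
\[
F:Y_v\oplus Y_w\oplus Z_u\to A_v\oplus A_w,\qquad F(y,y',z)=(\phi_vy-z_v,\ \phi_wy'-z_w).
\]
It is surjective, and $G(Y_v,Y_w,Z_u)$ is the fibre of $(\alpha_v\oplus\alpha_w)F$. So there are quasi-isomorphisms $\ker F\to\fib(F)\to G(Y_v,Y_w,Z_u)$. The kernel has coordinates $(y,y',z_u,s)$ and differential
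\[
\partial(y,y',z_u,s)=(-\partial'y,\ -\partial'y',\ \partial z_u,\ \phi_vy+\phi_wy'+z_u-\partial s).
\]
By the partition of the cells of $X_u$, the map $(y,y',z_u,s)\mapsto(z_u,\ s-y-y')$ is an isomorphism from $\ker F$ to $\fib(A_u\hookrightarrow X_u)$. Finally, $y\mapsto(\phi_uy,y)$ is a chain map $Y_u\to\fib(A_u\hookrightarrow X_u)$. It is a section of the quasi-isomorphism $(z_u,x)\mapsto x\bmod A_u$, and so it is a quasi-isomorphism too. All these maps commute with the annotations in $M_u$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that the members of $\cU$ have $n$ cells in total, and consider a hierarchy with $\ell$ levels and homological width at most $\beta$. Then the barcode of $X$ can be computed deterministically with
\[
O\Big(\ell\log n\sum_{U\in\cU}\wt(U)+\sum_{U\in\cU}|U|^\omega\Big)
\]
operations, where $|U|$ is the number of cells of $U$. A set $U$ can be omitted from the second sum if $\be(U)\le\beta$, or if its quotient by its interface is reduced. For simplicial or cubical complexes of bounded dimension, the first term is $O(\ell\,n\,\beta^{\omega-1}\log n)$.
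\end{thm}

\begin{proof}
The interfaces are found by counting, for each cell of $X_u$, how many of the sets containing it lie below $u$. On each level of the tree we have $\sum_u|X_u|\le n$ and $\sum_u\wt(X_u)\le\sum_U\wt(U)$.

First compute every $\alpha_u$ by Proposition~\ref{prop:thin}, with the zero annotation. Next compute a summary of every $Z_u$ by the same proposition. It applies with $4\beta$ in place of $\beta$, since $\be(Z_u)\le2\beta$, the annotation is $3\beta$-thin, and at most four generators have the same time. Both computations cost $O(\wt(X_u)\log n)$.

At a leaf $u$ with $X_u=U$, compute $\alpha_u\phi_u$ group by group with Lemma~\ref{lem:transport}, at cost $O(\wt(U))$. If $U/A_u$ is reduced, then $Y_u$ is a summary after changing signs of generators. If $\be(U)\le\beta$, then $\be(Y_u)\le2\beta$ and we use Proposition~\ref{prop:thin}. In general, Proposition~\ref{prop:normal} and Lemma~\ref{lem:transport} give a summary with $O(|U|^\omega+\wt(U))$ operations.

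Now proceed towards the root. Let $R_v$, $R_w$ and $R_Z$ be the summaries of $Y_v$, $Y_w$ and $Z_u$. By Lemma~\ref{lem:glue}, a summary of $G(R_v,R_w,R_Z)$ is a summary of $Y_u$. We compute it by Theorem~\ref{thm:fibre}, with
\[
R=R_v\oplus R_w\oplus R_Z,\qquad M=M_v\oplus M_w,\qquad M'=M_u .
\]
The barcode of a free complex has at most as many endpoints at a given time as the complex has generators. So there are $O(|X_u|)$ bars, and at most seven finite endpoints of $R$ and $M$ coincide. The theorem applies with $7\beta$ in place of $\beta$ and costs $O(|X_u|(\beta^{\omega-1}+\log n))$. Summing over the levels gives the bound.
\end{proof}

\begin{rem}
The maps $\alpha_u$ can be computed independently of one another. The same then holds for the summaries of the $Z_u$ and of the leaves, and for the merges on each level. A merge reads only the three summaries and the barcodes of the three interfaces.
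\end{rem}

\begin{exmp}\label{ex:expander}
Let $\Gamma$ be a cubic bipartite graph. We build a filtered complex $X$ by going through the left vertices and then the right vertices. For a left vertex $v$, add a $1$-cycle $e_v$, then a cell $x_\xi$ with $\partial x_\xi=e_v$ for each edge $\xi$ at $v$, and then a cell $g_v$ with $\partial g_v=e_v$. For a right vertex $w$, add a $2$-cycle $e_w$, then a cell $y_\xi$ with
\[
\partial y_\xi=x_\xi-g_v+e_w
\]
for each edge $\xi=vw$, and then a cell $g_w$ with $\partial g_w=e_w$. Let $A$ be spanned by the cells $e$ and $g$. Dividing the edges into two halves gives a cover by two sets with overlap $A$.

We have $\be(A)=1$, and the quotients of both sets by $A$ are reduced. Theorem~\ref{thm:main} therefore takes $O(n\log n)$ operations. On the other hand, both the number of bars of $A$ and $\be(X)$ are proportional to $n$. The incidence graph of $X$ contains a subdivision of $\Gamma$, so its treewidth is also proportional to $n$ when $\Gamma$ is an expander.
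\end{exmp}

For images, the homological width is bounded by a geometric quantity. By an \emph{image} we mean a box-shaped cubical grid with distinct values on its vertices, filtered by lower stars.

\begin{cor}\label{cor:images}
Consider an image of fixed dimension $d$ with $n$ vertices. Suppose that, for every threshold, each axis-parallel grid hyperplane contains at most $\lambda\ge1$ edges with exactly one endpoint in the sublevel set. Then the barcode can be computed with $O(n\lambda^{\omega-1}\log^2n)$ operations.
\end{cor}

\begin{proof}
Cover the grid by its unit cubes, and form a hierarchy with $O(\log n)$ levels by bisecting boxes. Each $A_u$ or $B_u$ is a union $A$ of facets of a box, so its total Betti number is $O(1)$. Let $A_t$ be a sublevel set and let $A'$ be the closure of its complement in $A$. Every cell of $A_t\cap A'$ is a face of a cube of $A$ that contains an edge crossing the threshold. Thus $A_t\cap A'$ has $O(\lambda)$ cells, and the Mayer-Vietoris sequence for $A=A_t\cup A'$ gives $\dim\Ho_*(A_t)=O(\lambda)$. Adding a lower star one cell at a time changes this by $O(1)$. Now apply Theorem~\ref{thm:main}.
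\end{proof}

For $d=3$ and $\lambda=O(n^{1/3})$, the bound is $O(n^{1.46})$.

\section{Geometric Realizations and Short Bars}\label{sec:short}

So far we have measured Betti numbers after every single cell. We now measure them on the first page of the spectral sequence, where we are also free to ignore short bars.

Let $\cD$ be a contravariant diagram of nonempty finite filtered regular CW-complexes over a finite simplicial complex $K$, as in~\cite{TP}. Filtration values may now coincide. By~\cite[Sec.~3]{TP}, the chain complex of the geometric realization $\Delta\cD$ is the total complex
\[
T=\bigoplus_{\sigma\in K}C_{*-\dim\sigma}(\cD(\sigma)),\qquad \partial=d+\delta,
\]
where $d$ is the vertical differential and $\delta$ is the \v{C}ech differential. If $\cD$ is the diagram of intersections of a cover of $X$, then $\PH(T)\cong\PH(X)$.

Fix $\veps\ge0$, and call a bar \emph{long} if its length exceeds $\veps$. Let $T^\veps$ be obtained from $T$ by adding $\veps\dim\sigma$ to the times of the cells of $\cD(\sigma)$. Choose a normal basis of each summand with respect to $d$. Let $L_\sigma$ be spanned by the generators of its long bars, put $L=\bigoplus_\sigma L_\sigma$, and let $J$ be spanned by all other pairs. Write $i$ and $p$ for the inclusion of $L$ and the projection onto it. Let $h$ send $x_0$ to $x_1$ for each pair in $J$ and vanish on the other generators.

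\begin{lem}\label{lem:short}
With the delayed times, there is an isomorphism of free complexes $T^\veps\cong(L,d')\oplus(J,d)$, where $d'=d+p\delta(1+h\delta)^{-1}i$.
\end{lem}

\begin{proof}
In $T^\veps$ the map $\delta$ lowers times by at least $\veps$, while $h$ raises them by at most $\veps$. So $h\delta$ does not raise times. It lowers $\dim\sigma$ and is therefore nilpotent. From $dh+hd=1-ip$ and $(d+\delta)^2=0$ we get
\[
(1+h\delta)(d+\delta)=d(1+h\delta)+ip\delta .
\]
Hence the injective map $i'=(1+h\delta)^{-1}i$ satisfies $(d+\delta)i'=i'd'$; this is the perturbation lemma~\cite{Cra}. On a pair in $J$, send $x_1$ to $x_1$ and $x_0$ to $x_0+\delta x_1$. This defines a chain map $(J,d)\to T^\veps$, which respects times because $|x_1|-\veps\le|x_0|$. The sum of the two maps differs from the identity by a map that respects times and lowers $\dim\sigma$. It is thus an isomorphism.
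\end{proof}

Consider a rooted binary tree with $\ell$ levels whose leaves are the vertices of $K$. A simplex \emph{crosses} a node if some but not all of its vertices lie below that node. Let $m_\sigma$ and $N_\sigma$ be the numbers of cells and of long bars of $\cD(\sigma)$, and put $N=\sum_\sigma N_\sigma$.

\begin{thm}\label{thm:diagram}
Suppose that each vertex of $K$ lies in a bounded number of simplices. Suppose also that, for every node $u$ and time $t$, the complexes $\cD(\sigma)$ with $\sigma$ crossing $u$ have altogether at most $\beta\ge1$ long bars containing $t$. Then with
\[
O\Big(\sum_\sigma m_\sigma^\omega+\ell\log N\Big(\sum_\sigma N_\sigma^\omega+N\beta^{\omega-1}\Big)\Big)
\]
operations one can compute a barcode whose bottleneck distance from that of $\Delta\cD$ is at most $\veps\min(q+1,\dim K)$ in each degree $q$. In particular, the result is exact for $\veps=0$.
\end{thm}

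\begin{proof}
We compute the barcode of $T^\veps$. In degrees up to $q+1$, the times in $T$ and $T^\veps$ differ by at most $\veps\min(q+1,\dim K)$. Their homologies in degree $q$ are interleaved with this constant, and the error bound follows from algebraic stability~\cite{CCG}.

By Lemma~\ref{lem:short} it remains to treat $(L,d')$. The block of $d'$ from $L_\sigma$ to $L_\tau$ vanishes unless $\tau$ is a face of $\sigma$. It equals $d$ if $\tau=\sigma$, and otherwise it is a sum of boundedly many products of matrices belonging to faces of $\sigma$. So the normal bases and $d'$ are found with $O(\sum_\sigma m_\sigma^\omega)$ operations.

Order the generators of $L$ by time and then by $\dim\sigma$. Then $d'$ is strictly triangular. Let $L^*$ be the dual complex with degrees negated, filtered by the reverse order. It has the same persistence pairs as $L$~\cite{dSMV}. Take the $L_\sigma^*$ as groups, and cover $L^*$ by the subcomplexes $U_v=\bigoplus_{\sigma\ni v}L_\sigma^*$ for the vertices $v$ of $K$. These have $O(N)$ cells and weight $O(\sum_\sigma N_\sigma^\omega+N\beta^{\omega-1})$ in total. The quotient of $U_v$ by its interface is $L_v^*$, which is reduced.

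Each $A_u$ or $B_u$ is a sum of groups $L^*_\sigma$ over simplices that cross one node. Filtering by $\dim\sigma$, we bound its homology at any stage by the sum of the homologies of these groups. A stage corresponds to a cut in the order of the generators of $L$, say at time $t$. A class of $L_\sigma^*$ at this stage comes from an infinite bar, or from a finite bar whose generators lie on opposite sides of the cut. There are at most $\beta$ bars of the first kind. Before the delay, a bar of the second kind contains either $t-\veps\dim\sigma$ or all slightly smaller times. Hence the homological width is at most $(2\dim K+1)\beta=O(\beta)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
If the only long bar of each $\cD(\sigma)$ is one infinite bar in degree zero, then $(L,d')$ is the chain complex of $K$ with a filtration. In that case Lemma~\ref{lem:short} is an approximate nerve theorem, compare~\cite{GS,CS}. In general, the long bars are the data that we add to the nerve when the cover is not approximately good.
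\end{rem}

\section{Lower Bounds}

\begin{prop}\label{prop:lower}
Let $\bF=\bF_p$ and $b,k\ge1$. To any two sequences $P=(P_j)$ and $Q=(Q_j)$ of $k$ matrices of order $b$ one can associate a two-dimensional filtered CW-complex $X=U_P\cup V_Q$ with $6bk+1$ cells, such that the following hold.
\begin{enumerate}
\item The overlap $A$ does not depend on $P$ or $Q$, and $\be(A)=2b+1$.
\item The summaries of both pieces can be written down with $O(kb^2)$ operations.
\item The barcode of $X$ gives $\rank(P_j-Q_j)$ for every $j$.
\end{enumerate}
Consequently, any encoding of $U_P$ that determines the barcode of $X$ when combined with an arbitrary $V_Q$ takes $p^{kb^2}$ different values.
\end{prop}

\begin{proof}
Start with a point, and do the following for $j=1,\dots,k$. Add loops $e_1,\dots,e_b$ and $e'_1,\dots,e'_b$ to $A$. Next add $b$ discs to $U_P$ with boundaries $e_i+\sum_l(P_j)_{li}e'_l$, and then $b$ discs to $V_Q$ with boundaries $e_i+\sum_l(Q_j)_{li}e'_l$. Finally add $2b$ discs to $A$, one filling each loop.

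Statement (1) is immediate. The quotients of the two pieces by $A$ have zero differential, and their annotations are the boundaries just listed. This gives (2). Just before the loops of round $j$ are filled, the first Betti number of $X$ is
\[
2b-\rank\begin{pmatrix}I&I\\P_j&Q_j\end{pmatrix}=b-\rank(P_j-Q_j),
\]
which gives (3). If $P\ne P'$, then (3) shows that $U_P\cup V_P$ and $U_{P'}\cup V_P$ have different barcodes. So $U_P$ and $U_{P'}$ need different encodings.
\end{proof}

With $n=6bk+1$ and $\beta=2b+1$, a summary must therefore hold $\Omega(n\beta)$ field elements in the worst case, which matches ours. For time the conclusion is relative. The merging step costs $O(kb^\omega)$ on these complexes, apart from sorting, and any merging algorithm computes the ranks of $k$ arbitrary matrices of order $b$.

\section{Conclusion}

We have shown that the Mayer-Vietoris principle holds for the cost of persistent homology. Merging is near-linear in the size of the local results, and the overlaps enter through the number of classes that are alive at one time. If a small error is allowed, only the long-lived classes count. Our algorithm returns the barcode, but not the higher pages of the spectral sequence, and it takes the hierarchy as given. It would be interesting to obtain the pages at a similar cost, and to find hierarchies of small homological width efficiently.

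\end{document}
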